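# Learning rate of deep networks in polynomial time

Claude

*Autonomous unpublished manuscript*

## Abstract

Deep ReLU networks with bounded weight norms can be estimated at rates that do not depend on the input dimension. These rates approach $1/n$ when the kernels of the layers have few degrees of freedom. The estimators that achieve them, empirical risk minimization and the Bayes posterior, are not known to be efficiently computable. We determine the best rate attainable in polynomial time. For every fixed input dimension $d$ and every fixed depth with at least three internal layers, the optimal squared error is $n^{-4/(d+4)+o(1)}$. The upper bound is unconditional and holds for every input distribution. The lower bound assumes the hardness of Learning With Errors, holds for uniform inputs, and applies to every polynomial-time algorithm. It persists when the eigenvalues of every layer decay as $j^{-4}$, and faster decay loses its benefit as the depth grows. For networks of width $m$ and depth $L$, the parameter count $m^2$ in the error bound is replaced by $m^{d(L-O(1))}$, essentially the number of linear regions. With two internal layers, we prove unconditionally that low-degree polynomial estimators cannot improve the exponent $4/(d+4)$.

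## 1. Introduction

The statistical theory of deep learning says that a deep network is much easier to estimate than its expressive power suggests. A ReLU network can have a number of linear regions that is exponential in its depth (Montúfar et al., 2014). Yet if its weights have bounded norm, it can be learned from $n$ observations with squared error of order $n^{-1/2}$, whatever its width (Neyshabur et al., 2015; Golowich et al., 2018; E and Wojtowytsch, 2020).

Suzuki (2017) showed that faster rates are possible. He wrote a deep network as a stack of integral transforms and attached a kernel to each layer. If the eigenvalues of these kernels decay as $j^{-1/s}$, the error is at most $n^{-1/(1+2s)}$ up to logarithms. If the layers have finite width $m$, it is at most $m^2/n$. Neither exponent depends on the input dimension $d$.

These guarantees concern a global minimizer of a nonconvex risk or an exact posterior. They leave open whether any feasible procedure achieves such rates. The known hardness results for learning networks do not decide this, because they let $d$ grow. For fixed $d$, the model consists of uniformly Lipschitz functions, so it can be learned in polynomial time at some polynomial rate. The question is which rate, and we answer it as follows.

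1. A greedy algorithm achieves $n^{-4/(d+4)}\log^2 n$ in polynomial time, for every depth and input distribution.
2. Under the Learning With Errors (LWE) assumption, no polynomial-time algorithm improves this exponent once there are three internal layers. The algorithm may output any kind of predictor, and the degree of its running time may depend arbitrarily on $d$ and the depth.
3. Small degrees of freedom do not remove the obstruction. For any $\epsilon>0$ there is a class of deep networks on which empirical risk minimization has error $O(n^{-1+\epsilon})$, while the polynomial-time exponent is still exactly $4/(d+4)$.

The rate $n^{-4/(d+4)}$ is the classical minimax rate for twice differentiable functions. So in the worst case, an efficient learner gains nothing from the network structure beyond a bound on curvature.

Both halves of the proof are about curvature. A norm-bounded network is a difference of two Lipschitz convex functions, so it is nearly affine on a small number of ellipsoids. Conversely, such a network can place a bump of height almost $K^{-2}$ in each of a constant fraction of $K^d$ cells, with pseudorandom signs. An efficient learner must then learn each cell separately. Table 1 collects the results.

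**Table 1.** Squared $L_2$ error for depth $L\ge4$, up to factors $n^{o(1)}$. The last column assumes LWE and uniform inputs. We write $a\wedge b=\min\{a,b\}$ and $\tilde L=(L-3)/(1+4s(L-4))$.

| Model | Known bound, unlimited computation | Achieved in polynomial time | Lower bound in polynomial time |
|---|---|---|---|
| Norm constraint only | $n^{-1/2}$ | $n^{-\frac4{d+4}}$ | $n^{-\frac4{d+4}}$ |
| Eigenvalue decay, $s\ge\frac14$ | $n^{-\frac1{1+2s}}$ | $n^{-\frac4{d+4}}$ | $n^{-\frac4{d+4}}$ |
| Eigenvalue decay, $s<\frac14$ | $n^{-\frac1{1+2s}}$ | $n^{-\frac1{1+sd(L-1)}}\wedge n^{-\frac4{d+4}}$ | $n^{-\frac1{1+sd\tilde L}}$ |
| Width $m=n^{\Omega(1)}$ | $\frac{m^2}{n}$ | $\frac{m^{d(L-1)}}n\wedge n^{-\frac4{d+4}}$ | $\frac{m^{d(L-3)}}n\wedge n^{-\frac4{d+4}}$ |

## 2. Integral representation and efficient estimators

We observe $n$ independent pairs with
$$y_i=f(x_i)+\xi_i,\qquad x_i\sim P,\qquad \xi_i\sim N(0,\sigma^2),$$
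where $P$ is a distribution on $[0,1]^d$, the noise is independent of the inputs, and $\sigma>0$.

The model for $f$ is that of Suzuki (2017), with the activation $\eta(t)=\max\{t,0\}$. Layer $\ell$ is indexed by a probability space $(\mathcal T_\ell,Q_\ell)$, where $\mathcal T_1=\{1,\dots,d\}$ and $\mathcal T_{L+1}$ is a single point. For $\tau\in\mathcal T_{\ell+1}$, set
$$
\begin{aligned}
F_1(x,\tau)&=\sum_{j=1}^d h_1(\tau,j)\,x_j\,Q_1(j)+b_1(\tau),\\
F_\ell(x,\tau)&=\int h_\ell(\tau,\tau')\,\eta(F_{\ell-1}(x,\tau'))\,dQ_\ell(\tau')+b_\ell(\tau)\qquad(2\le\ell\le L).
\end{aligned}
$$
Fix $R,R_b>0$. Let $\mathcal F_L$ be the set of outputs $f=F_L$ of all such networks with
$$\|h_\ell(\tau,\cdot)\|_{L_2(Q_\ell)}\le R,\qquad |b_\ell(\tau)|\le R_b\qquad\text{for all }\ell,\tau .$$
A network of depth $L$ thus has $L-1$ internal layers.

For $2\le \ell\le L$, the kernel of layer $\ell$ is
$$\mathsf k_\ell(x,x')=\int\eta(F_{\ell-1}(x,\tau))\,\eta(F_{\ell-1}(x',\tau))\,dQ_\ell(\tau).$$
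Let $\mu_1^{(\ell)}\ge\mu_2^{(\ell)}\ge\cdots$ be its eigenvalues on $L_2(P)$. We consider two subclasses.

- For $0<s<1$ and a fixed $a>0$, $\mathcal F_L(s)$ consists of the functions having a representation with $\mu_j^{(\ell)}\le a j^{-1/s}$ for all $j,\ell$.
- $\mathcal F_L[m]$ consists of the functions having a representation in which $\mathcal T_2,\dots,\mathcal T_L$ have at most $m$ points each.

An estimator is **efficient** if it is computed by randomized circuits of size polynomial in $n$. The circuit receives the sample and a test point $x$, each to polynomially many bits, and returns $\hat f(x)$. The polynomial may depend on all fixed parameters. This covers training any architecture by any gradient method for polynomial time.

A lower bound needs some complexity assumption, since empirical risk minimization over finite-precision networks is efficient if $\mathrm P=\mathrm{NP}$. We use a standard one.

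**Assumption 1 (LWE).** Fix any integer $c\ge2$. For a dimension $\kappa$, let $q=2^{c\lceil\log_2\kappa\rceil}$. Draw $\zeta,\mathbf a_1,\mathbf a_2,\dots$ uniformly from $\mathbb Z_q^\kappa$, and let $e_1,e_2,\dots$ be $N(0,\kappa)$ variables rounded to integers, all independent. Then polynomial-size circuits distinguish polynomially many pairs $(\mathbf a_i,\langle\mathbf a_i,\zeta\rangle+e_i \bmod q)$ from uniformly random pairs only with advantage $\kappa^{-\omega(1)}$.

This is LWE with polynomial modulus. It is supported by reductions from worst-case lattice problems (Regev, 2009; Brakerski et al., 2013; Peikert et al., 2017). We need only polynomial hardness against classical circuits.

## 3. Piecewise affine approximation of the integral form

An efficient algorithm cannot search over networks, but it can search over pairs consisting of a simple set and an affine function. We therefore approximate the model by such pieces. Throughout, $c$ and $C$ denote positive constants that may depend on $d,L,R,R_b,a,s,\sigma$, but not on $n$, $m$, $P$ or $f$.

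**Lemma 1.** Every $f\in\mathcal F_L$ equals $u-v$, where $u$ and $v$ are convex and $R^L$-Lipschitz on $\mathbb R^d$. There is an integer $B\le C$ with $|f|\le B$ on $[0,1]^d$ for all $f\in\mathcal F_L$.

**Theorem 1 (Piecewise affine approximation).**

(a) Let $f\in\mathcal F_L$ and $0<\varepsilon\le1/2$. There are $J\le C\varepsilon^{-d/2}$ ellipsoids $E_j$, and affine functions $\varphi_j$ with coefficients bounded by $C$, such that
$$|f-\varphi_j|\le C\varepsilon\log(1/\varepsilon)\quad\text{on }E_j .$$
Every point of $[0,1]^d$ lies in at least one and at most $7^d$ of the ellipsoids.

(b) For a ReLU network of depth $L$ and width at most $m$, the cube can be partitioned into at most $Cm^{d(L-1)}$ relatively open simplices on each of which the network is affine.

Both results are proved in Appendix A. The count $\varepsilon^{-d/2}$ is the classical one for convex functions (Dudley, 1974; Bronshtein, 1976). What we need in addition is that each piece has a short description and that the pieces overlap little. The ellipsoids adapt to the kinks of $f$ and can be very thin.

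## 4. Generalization error bounds

### 4.1 Notations

For a class $\mathcal G$, write
$$\mathcal R_n(\hat f,\mathcal G)=\sup_{f\in\mathcal G}\mathrm E\|\hat f-f\|^2_{L_2(P)} .$$
Let $\tilde x$ be $x$ truncated to $\lceil\log_2 n\rceil$ binary places in each coordinate. The **dictionary** $\mathcal D_n$ consists of all pairs $(S,\varphi)$ of the following form.

- $S=\{x:\pi_1(\tilde x)\ge0,\dots,\pi_{d+1}(\tilde x)\ge0\}$, where the $\pi_i$ are polynomials of degree at most two with integer coefficients bounded by $n^{C_d}$. Here $C_d$ is a large enough constant.
- $\varphi$ is an affine function of $\tilde x$ with coefficients in $n^{-1}\mathbb Z\cap[-n,n]$, clipped to $[-B,B]$.

The dictionary has polynomial size.

### 4.2 A greedy estimator

Start from $g_0=0$. Given $g_t$, choose $(S,\varphi)\in\mathcal D_n$ so that
$$g_{t+1}=\varphi\,\mathbf 1_S+g_t\,\mathbf 1_{S^c}$$
has the smallest empirical squared error. Return $\hat f=g_T$. This estimator is efficient whenever $T$ is polynomial in $n$.

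**Theorem 2.** Let $L\ge2$. For each bound below there is a polynomially bounded $T$, independent of $P$, such that for every $P$ and $n\ge2$,
$$
\begin{aligned}
\mathcal R_n(\hat f,\mathcal F_L)&\le C\,n^{-\frac4{d+4}}\log^2n,\\
\mathcal R_n(\hat f,\mathcal F_L[m])&\le C\,\frac{m^{d(L-1)}}{n}\log^2n,\\
\mathcal R_n(\hat f,\mathcal F_L(s))&\le C\,n^{-\frac1{1+sd(L-1)}}(\log n)^{d(L-1)+2}.
\end{aligned}
$$

The proof is in Appendix B. If $J$ pieces approximate $f$, one of them removes a fraction of order $1/J$ of the current excess loss. So $O(J\log n)$ steps suffice, and each step costs only $O(\log n)/n$ in estimation error.

### 4.3 A lower bound for all efficient estimators

**Theorem 3.** Suppose that Assumption 1 holds and that $P$ is uniform. Let $L\ge4$ and $0<s<1$, and put
$$r=L-3,\qquad b=2r+\max\Big\{\frac1{2s}-2,\,0\Big\}.$$
There is $C_0=C_0(d,L)$ with the following property. Let $\gamma,\gamma_0>0$, and let $M=M(n)$ be a multiple of $4$ with $n^{\gamma_0}\le M\le n$. Then every efficient estimator satisfies, for all sufficiently large $n$,
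$$
\mathcal R_n\big(\hat f,\ \mathcal F_L(s)\cap\mathcal F_L[C_0M]\big)\ \ge\ n^{-\gamma}\min\Big\{M^{-2b},\ \frac{M^{dr}}{n}\Big\}.
$$

The proof is in Appendix C. The first $r$ internal layers read $r$ digits in base $M$ from each coordinate, which divides the cube into $M^{dr}$ cells. The last two internal layers evaluate a pseudorandom function of these digits.

Two points make the bound sharp. First, the pseudorandom function is evaluated exactly at a cost in norm of only $n^{O(\delta)}$, with $\delta$ arbitrarily small. Second, the network is continuous, so it must interpolate between cells, and the interpolated values could reveal the key. A finite difference in the last layer cancels them.

### 4.4 Examples

In this section $P$ is uniform. The three corollaries assume LWE for their lower bounds, which hold for every $\gamma>0$, every efficient estimator and all large $n$. Their upper bounds come from Theorem 2.

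#### 4.4.1 Norm-constrained networks

Taking $M\asymp n^{1/(r(d+4))}$ in Theorem 3 gives our main result.

**Corollary 1 (Optimal rate in polynomial time).** Let $d\ge1$ and $L\ge4$. Let $\mathcal G$ be $\mathcal F_L$, or $\mathcal F_L(s)$ with $s\ge1/4$. Every efficient estimator has
$$\mathcal R_n(\hat f,\mathcal G)\ge n^{-\frac4{d+4}-\gamma},$$
and the greedy estimator has $\mathcal R_n(\hat f,\mathcal G)\le Cn^{-\frac4{d+4}}\log^2n$.

Thus the rate $n^{-1/2}$ on $\mathcal F_L$ is out of reach for $d\ge5$. Suzuki's rate $n^{-2/3}$ on $\mathcal F_L(1/4)$ is out of reach for $d\ge3$.

The same exponent holds for networks of arbitrary width with bounded biases and bounded Frobenius norms, which is the constraint associated with weight decay. It also holds under a path-norm bound. Indeed, the recursion in the proof of Lemma 1 bounds the Lipschitz constants of $u$ and $v$ by the path norm, and the hard networks satisfy both constraints by the remark after Lemma 3.

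#### 4.4.2 Finite dimensional internal layers

Take $M\asymp\min\{m/C_0,\ n^{1/(r(d+4))}\}$ and $s=1/4$.

**Corollary 2.** Let $L\ge4$ and $m\ge n^{\gamma_0}$ for some $\gamma_0>0$. Every efficient estimator has
$$\mathcal R_n(\hat f,\mathcal F_L[m])\ge n^{-\gamma}\min\Big\{\frac{m^{d(L-3)}}n,\ n^{-\frac4{d+4}}\Big\}.$$
Up to logarithms, an efficient estimator achieves the same expression with $L-1$ in place of $L-3$ and $\gamma=0$.

Empirical risk minimization pays for the $m^2$ parameters. An efficient estimator pays for the linear regions, up to a shift of two in the depth. For example, let $m=\lceil n^{1/((L-3)(d+4))}\rceil$. The polynomial-time exponent is exactly $4/(d+4)$, while the exponent of empirical risk minimization is at least $1-\frac{2}{(L-3)(d+4)}$. There is a gap even for $d=1$, as soon as $L\ge6$.

#### 4.4.3 Polynomial decay of eigenvalues

For $s<1/4$, take $M\asymp n^{1/(2b+dr)}$.

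**Corollary 3.** Let $L\ge4$ and $s<1/4$, and put $\tilde L=(L-3)/(1+4s(L-4))$. Every efficient estimator has
$$\mathcal R_n(\hat f,\mathcal F_L(s))\ge n^{-\frac1{1+sd\tilde L}-\gamma}.$$

When $sL$ is small, this and Theorem 2 show that the factor $2$ in Suzuki's exponent $1/(1+2s)$ becomes roughly $dL$. When $L\to\infty$ with $s$ fixed, $s\tilde L\to1/4$, so the polynomial-time exponent tends to $4/(d+4)$. Hence no rate of eigenvalue decay helps an efficient learner uniformly over depths.

#### 4.4.4 One and two internal layers

For $L=2$ there is no such obstruction. The minimax rate is $n^{-(d+3)/(2d+3)}$ up to logarithms (Parhi and Nowak, 2023; Yang and Zhou, 2024). In fixed dimension the neurons can be restricted to a grid of polynomial size, which makes least squares a convex program (cf. Bach, 2017).

For $L=3$ we do not have a sharp reduction from LWE. We prove instead an unconditional bound for low-degree estimators, a standard proxy for efficient algorithms (Schramm and Wein, 2022). An estimator has **degree $D$** if $\hat f(x)$ is a polynomial of degree at most $D$ in $y_1,\dots,y_n$, with coefficients that are arbitrary measurable functions of $x,x_1,\dots,x_n$.

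**Theorem 4.** Let $P$ be uniform. For all $n,D\ge1$, every estimator of degree $D$ satisfies
$$\mathcal R_n(\hat f,\mathcal F_3)\ge c\,D^{-d(d+3)}\,n^{-\frac4{d+4}}.$$

The proof is in Appendix D. Improving the exponent therefore requires a degree that is a positive power of $n$.

## 5. Relations to existing work

The model and its statistical rates are due to Suzuki (2017), and the degree-of-freedom analysis was developed further by Suzuki et al. (2020). Related function spaces were studied by E and Wojtowytsch (2020) and by Nakhleh and Nowak (2026). The latter show that depth adds essentially nothing to the norm-bounded class when $d=1$, which agrees with the exponent $4/5$ in Corollary 1. These works do not treat computation. Goel and Klivans (2017) derive efficient learning from eigenvalue decay of a fixed, known kernel. Theorem 3 concerns the unknown kernels of the target, for which the conclusion is different.

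Deriving hardness of learning from cryptography is classical (Goldreich et al., 1986; Kearns and Valiant, 1994). For networks and related classes, see Klivans and Sherstov (2009), Daniely and Vardi (2021), Chen et al. (2022), Daniely et al. (2023) and Vardi (2026). In those results the input dimension grows, and the conclusion is that polynomial-time learning is impossible. Froese and Hertrich (2023) prove that exact training is NP-hard in fixed dimension, which does not restrict estimators that output other predictors. Polynomial gaps in sample size are known for other problems (Servedio, 2000; Berthet and Rigollet, 2013; Daniely et al., 2013). To our knowledge, the polynomial-time rate for norm-bounded deep networks had not been determined.

The closest upper bound is that of Kur and Putterman (2022). They achieve $n^{-4/(d+4)}$, up to logarithms, in polynomial time for convex targets and a known input density bounded above and below. They also search over a polynomial family of affine pieces. Our targets are not convex and $P$ is unknown and arbitrary, so we use a different estimator.

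Several of our tools are borrowed.

- ReLU networks are known to be differences of convex functions (Zhang et al., 2018).
- The smoothing in Theorem 1 follows the entropic barrier of Bubeck and Eldan (2015). The cover resembles the Macbeath ellipsoid covers of Abdelkader and Mount (2018).
- The greedy update is the decision-list step used by Tosh and Hsu (2022) in multi-group learning.
- The pseudorandom table adapts the matrix products of Banerjee et al. (2012) and Boneh et al. (2013).
- Reading digits by repeated folding comes from Montúfar et al. (2014) and Telgarsky (2016).
- The signs in Theorem 4 are a form of tabulation hashing (Klassen and Woelfel, 2012).

## 6. Conclusion and future work

Under LWE, the optimal polynomial-time exponent for norm-bounded ReLU networks with at least three internal layers is $4/(d+4)$. Bounded norms and small degrees of freedom guarantee that a good predictor is determined by few samples. They do not guarantee that it can be found from those samples. Since our bounds are worst-case, an explanation of fast rates for practical training must use further properties of the target.

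Three questions remain open. The first is to extend Theorem 4 to all efficient estimators under a standard assumption. The second is to close the gap between $L-3$ and $L-1$ for very narrow networks and for $s<1/4$. The third is to attain the optimal exponent with a running time whose degree does not grow with $d$.

## Appendix A. Proofs of Lemma 1 and Theorem 1

### A.1 Proof of Lemma 1

We show by induction that $F_\ell(\cdot,\tau)=u_\ell(\cdot,\tau)-v_\ell(\cdot,\tau)$, where both terms are convex, $R^\ell$-Lipschitz, and bounded at the origin by a constant. For $\ell=1$, take $u_1=F_1$ and $v_1=0$.

For the induction step, put $\bar u=\max\{u_\ell,v_\ell\}$, so that $\eta(F_\ell)=\bar u-v_\ell$. Let $h^\pm$ be the positive and negative parts of $h_{\ell+1}(\tau,\cdot)$, and set
$$
u_{\ell+1}=\int(h^+\bar u+h^-v_\ell)\,dQ_{\ell+1}+b_{\ell+1},\qquad v_{\ell+1}=\int(h^+v_\ell+h^-\bar u)\,dQ_{\ell+1}.
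$$
Since $\int(h^++h^-)\,dQ_{\ell+1}\le R$, these functions have the required properties. ∎

### A.2 Proof of Theorem 1(a)

Write $f=u-v$ as in Lemma 1. The function $U=u+v$ is convex and $G$-Lipschitz with $G=2R^L$.

**Step 1 (smoothing).** Let $\Omega=[-1,2]^d$, and let $\mathbb B$ be the centered ball of radius $G+1$. Define $U^*(p)=\max_{x\in\Omega}\{\langle p,x\rangle-U(x)\}$ and
$$
\Lambda_0(x)=\log\int_{\mathbb B}\exp\Big(\frac{\langle p,x\rangle-U^*(p)}{\varepsilon}\Big)dp,\qquad \Lambda(x)=\Lambda_0(x)+\frac{\|x\|^2}{2\varepsilon}.
$$
For $x\in\Omega$, the function $p\mapsto\langle p,x\rangle-U^*(p)$ is $4\sqrt d$-Lipschitz and at most $U(x)$. It equals $U(x)$ at any subgradient of $U$ at $x$. Bound the integral above using all of $\mathbb B$, and below using the ball of radius $\varepsilon$ around a subgradient. This gives
$$|\varepsilon\Lambda_0-U|\le C\varepsilon\log(1/\varepsilon)\quad\text{on }\Omega.\tag{1}$$

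**Step 2 (local norms).** Let $H=\nabla^2\Lambda$, $\|h\|_x^2=h^\top H(x)h$ and $E(x,t)=\{y:\|y-x\|_x\le t\}$. Since $H\succeq I/\varepsilon$, we have $E(x,1)\subset\Omega$ for every $x\in[0,1]^d$.

The second and third derivatives of $\Lambda_0$ in a direction $h$ are the second and third central moments of $\langle p,h\rangle/\varepsilon$. Here $p$ has density proportional to the integrand, which is log-concave. A centered log-concave real variable satisfies $|\mathrm EZ^3|\le2(\mathrm EZ^2)^{3/2}$ (Bubeck and Eldan, 2015). Hence $|D^3\Lambda(x)[h,h,h]|\le2\|h\|_x^3$, that is, $\Lambda$ is self-concordant. By Nesterov and Nemirovskii (1994, Theorem 2.1.1),
$$(1-t)\|h\|_x\le\|h\|_y\le(1-t)^{-1}\|h\|_x\quad\text{whenever }\|y-x\|_x\le t<1.\tag{2}$$

**Step 3 (counting).** Let $x_1,\dots,x_J\in[0,1]^d$ be such that the sets $E(x_j,1/10)$ are disjoint. By (2), the integral of $\sqrt{\det H}$ over each of them is at least a constant $c>0$. The map $\nabla\Lambda$ is injective and sends $\Omega$ into a ball of radius $C/\varepsilon$. So $\int_\Omega\det H\le C\varepsilon^{-d}$, and the Cauchy–Schwarz inequality gives
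$$cJ\le\int_\Omega\sqrt{\det H}\le C\varepsilon^{-d/2}.$$
Choose a maximal such family and put $E_j=E(x_j,1/4)$.

**Step 4 (covering and overlap).** Let $y\in[0,1]^d$. By maximality, $E(y,1/10)$ meets some $E(x_j,1/10)$. Applying (2) twice at a common point gives $\|y-x_j\|_{x_j}\le0.1+0.1/0.81<1/4$. So the $E_j$ cover the cube.

If $y\in E_j$, the norms at $y$ and $x_j$ agree up to a factor $4/3$. Then $E(x_j,1/10)$ lies in $E(y,1/2)$ and contains a translate of $E(y,3/40)$. Comparing volumes, at most $(20/3)^d\le7^d$ indices $j$ have this property.

**Step 5 (affine approximation).** For $\|h\|_{x_j}\le1/4$, write $D_hg=g(x_j+h)+g(x_j-h)-2g(x_j)$. By (2), $D_h\Lambda_0\le D_h\Lambda\le1$. By (1),
$$D_hu+D_hv=D_hU\le C\varepsilon\log(1/\varepsilon),$$
and both terms on the left are nonnegative. If $\varphi$ is a supporting affine function of $u$ at $x_j$, then $0\le(u-\varphi)(x_j+h)\le D_hu$. The same holds for $v$. Let $\varphi_j$ be the difference of the two supporting functions. Its gradient has norm at most $G$, and $\varphi_j(x_j)=f(x_j)$. ∎

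### A.3 Proof of Theorem 1(b)

Partition the cube into a constant number of relatively open simplices. Suppose that the $m$ pre-activations of some layer are affine on a simplex of dimension $j\le d$. In its affine hull, form the arrangement of their zero hyperplanes and the facet hyperplanes of the simplex. Take the barycentric subdivision of the faces inside the closed simplex.

A top-dimensional simplex of this subdivision corresponds to a complete flag of faces. Such a flag is specified by choosing $j$ hyperplanes in order and $j$ sides, so there are at most $(2(m+d+1))^j$ of them. Including their faces, we obtain a partition into at most $Cm^d$ relatively open simplices. On each of these all signs are constant, so the next pre-activations are affine. Repeat this for the $L-1$ internal layers. ∎

## Appendix B. Proof of Theorem 2

In this appendix $\|\cdot\|$ is the $L_2(P)$ norm.

**Lemma 2.** Let $|f|\le B$ and $J\le n$. Suppose that $(S_j,\varphi_j)\in\mathcal D_n$, $j\le J$, satisfy
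$$1\le\sum_j\mathbf 1_{S_j}\le7^d,\qquad\sum_j\int_{S_j}(\varphi_j-f)^2dP\le\Delta_0 .$$
Then, with $T=\lceil3J\log n\rceil$,
$$\mathrm E\|g_T-f\|^2\le C\Delta,\qquad\text{where }\Delta=\Delta_0+\frac{J\log^2n}{n}.$$

*Proof.* For a weight function $\chi$ with values in $[0,7^d]$ and a function $|g|\le B$, put
$$e_\chi(g)=\frac1n\sum_{i=1}^n\chi(x_i)\big[(y_i-g(x_i))^2-(y_i-f(x_i))^2\big].$$
Its mean is $\bar e_\chi(g)=\int\chi(g-f)^2dP$. Each summand equals $\chi\,[(g-f)^2-2\xi(g-f)]$, so its $j$th absolute moment is at most $j!\,C^j\bar e_\chi(g)$ for $j\ge2$. By Bernstein's inequality, with probability at least $1-2e^{-t}$,
$$|e_\chi(g)-\bar e_\chi(g)|\le\tfrac12\bar e_\chi(g)+Ct/n.\tag{3}$$

All iterates lie in a deterministic set of at most $(|\mathcal D_n|+1)^T$ functions. Apply (3) to all of these, with $\chi=1$ and with $\chi=W:=\sum_j\mathbf 1_{S_j}$, taking $t=CT\log n$. Apply it also to the $J$ pairs $(\chi,g)=(\mathbf 1_{S_j},\varphi_j)$, taking $t=\log(Jn)$. All these inequalities hold together with probability at least $1-6/n$. We work on this event.

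Replacing $g_t$ by $\varphi_j$ on $S_j$ lowers $e_1$ by $e_{\mathbf 1_{S_j}}(g_t)-e_{\mathbf 1_{S_j}}(\varphi_j)$. Since $W\ge1$, the sum of these amounts over $j$ is
$$e_W(g_t)-\sum_je_{\mathbf 1_{S_j}}(\varphi_j)\ \ge\ \tfrac12\|g_t-f\|^2-C\Delta\ \ge\ \tfrac13e_1(g_t)-C'\Delta .$$
The greedy choice does at least as well as the average over $j$. Hence
$$e_1(g_{t+1})\le\Big(1-\frac1{3J}\Big)e_1(g_t)+\frac{C'\Delta}{J}.$$
We have $e_1(g_0)\le\frac32B^2+C\Delta$ and $(1-\frac1{3J})^T\le1/n$, so $e_1(g_T)\le C\Delta$. Now (3) gives $\|g_T-f\|^2\le C\Delta$. Outside the event, the error is at most $4B^2$. ∎

Reading the responses only to precision $n^{-2}$ adds $O(n^{-2})$ to the recursion and does not affect the conclusion. The empty set is allowed in the dictionary, so $J$ may be any upper bound on the number of pieces. If $J>n$, the bounds of Theorem 2 are trivial.

We next check that the dictionary is rich enough. Let $\pi$ be any real polynomial of degree at most two, and consider the set of grid points $\tilde x$ where $\pi\ge0$, or where $\pi>0$. After shifting and scaling $\pi$, some quadratic polynomial is at least $0$ on this set and at most $-1$ on the rest of the grid. This is a feasible linear system with $\binom{d+2}2$ unknowns and entries of bit length $O(\log n)$. By Cramer's rule, it has an integer solution bounded by $n^{C_d}$.

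An ellipsoid, or a relatively open simplex, is defined by at most $d+1$ such inequalities. So $\{x:\tilde x\in E\}$ is a dictionary set for each such $E$. Rounding the input, and the coefficients of a bounded affine function, changes its values by $O(1/n)$. Clipping can only bring it closer to $f$.

For $\mathcal F_L$, use Theorem 1(a) with $\varepsilon\asymp n^{-2/(d+4)}$. Then $J\le Cn^{d/(d+4)}$ and $\Delta_0\le C\varepsilon^2\log^2n$, and Lemma 2 gives the first bound.

Now let $g$ be any network of depth $L$ and width $m$ that is bounded by $C$ and is $C$-Lipschitz on the cube. Theorem 1(b) and Lemma 2 give
$$\mathrm E\|\hat f-f\|^2\le C\Big(\|g-f\|^2+\frac{m^{d(L-1)}\log^2n}n\Big).\tag{4}$$
Taking $g=f$ proves the second bound.

For the third, let $N_\ell(\lambda)=\sum_j\mu_j^{(\ell)}/(\mu_j^{(\ell)}+\lambda)$ be the degree of freedom. Suzuki (2017, Theorem 1) proves the following. If $m\ge5N_\ell(\lambda)\log(64N_\ell(\lambda))$ for all $\ell$, there is a network $g$ of depth $L$ and width $m$ with $\|g-f\|^2\le C\lambda$, whose weight matrices and biases have Euclidean norms at most $C$. On $\mathcal F_L(s)$ we have $N_\ell(\lambda)\le C\lambda^{-s}$. Apply (4) with $\lambda=n^{-1/(1+sd(L-1))}$ and $m\asymp\lambda^{-s}\log n$. ∎

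## Appendix C. Proof of Theorem 3

### C.1 Rescaling, windows and random tables

**Lemma 3.** Let $g$ be a finite ReLU network with affine layers $(W_\ell,\beta_\ell)$, $\ell\le L$, where $W_\ell$ has $m_\ell$ columns. Suppose that numbers $\Gamma_\ell\ge1$ satisfy
$$m_\ell\max_{i,j}|W_{\ell,ij}|\le\Gamma_\ell,\qquad\|\beta_\ell\|_\infty\le\Gamma_1\cdots\Gamma_\ell .$$
For $0<\lambda\le1$, put $c_\ell=\lambda\min\{1,R,R_b\}^\ell/(\Gamma_1\cdots\Gamma_\ell)$. Then $c_Lg\in\mathcal F_L$. It has a representation with uniform $Q_\ell$ in which the neurons of the $\ell$th internal layer are those of $g$ multiplied by $c_\ell$.

*Proof.* Put $c_0=1$, $h_\ell(i,j)=m_\ell W_{\ell,ij}c_\ell/c_{\ell-1}$ and $b_\ell=c_\ell\beta_\ell$. Then $|h_\ell|\le R$ and $|b_\ell|\le R_b$. The claim follows from the homogeneity of $\eta$. ∎

The matrices $h_\ell/\sqrt{m_\ell m_{\ell+1}}$ and biases $b_\ell/\sqrt{m_{\ell+1}}$ represent the same function, up to a factor $\sqrt d$ on the input. So this function also has a representation with bounded Frobenius norms, and hence with bounded path norm.

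Let $\psi(t)=1-4\,\mathrm{dist}(t,\mathbb Z)$, so that $\psi(t+\frac12)=-\psi(t)$. For $w\in[0,\frac12]^k$, define
$$\Psi(t,w)=2^{-k}\sum_{I\subset\{1,\dots,k\}}(-1)^{|I|}\,\psi\Big(t+\sum_{\alpha\in I}w_\alpha\Big).$$
This function has four properties that we use.

- **(W1)** $|\Psi|\le1$. In the variable $t$, it is $4$-Lipschitz and satisfies $\Psi(t+\frac12,w)=-\Psi(t,w)$.
- **(W2)** $\Psi(t,w)=0$ if some $w_\alpha=0$, because the terms cancel in pairs.
- **(W3)** $\Psi(t,w)=\psi(t)$ if every $w_\alpha=\frac12$.
- **(W4)** For $0\le t\le t_0$, $\Psi$ is a linear combination, with coefficients at most $8$, of at most $2^k(2t_0+k+1)$ neurons $\eta(t+\sum_{\alpha\in I}w_\alpha-j/2)$, where $0\le j\le2t_0+k$.

Property (W4) follows from $\psi(t)=1-4\eta(t)+8\sum_{j\ge1}(-1)^{j+1}\eta(t-j/2)$ for $t\ge0$.

Suppose the cube is partitioned into $N$ cells of equal volume, and let $z(x)$ be the cell of $x$. Let $w:[0,1]^d\to[0,\frac12]^k$ be measurable. Call $\mathcal C=\{x:w_\alpha(x)=\frac12\text{ for all }\alpha\}$ the core. A table $\theta$ assigns a phase in $\mathbb R/\mathbb Z$ to each cell. For $\rho>0$, set
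$$f_\theta(x)=\rho\,\Psi\big(\theta(z(x)),w(x)\big).\tag{5}$$

**Lemma 4.** Let $P$ be uniform and $q$ even. Let the entries of $\theta$ be independent and uniform on $q^{-1}\mathbb Z/\mathbb Z$. If $4n\rho^2\le\sigma^2N$, every estimator based on $n$ observations of $f_\theta$ satisfies
$$\mathrm E_\theta\,\mathrm E\|\hat f-f_\theta\|^2_{L_2(P)}\ge\rho^2\,\mathrm{vol}(\mathcal C)/6 .$$

*Proof.* Fix $x\in\mathcal C$. Obtain $\theta'$ from $\theta$ by adding $\frac12$ at the cell $z(x)$. Then $\theta'$ has the same law as $\theta$, and $f_{\theta'}(x)=-f_\theta(x)$.

The two functions differ on one cell only, by at most $2\rho$. So the Kullback–Leibler divergence between the two laws of the sample is at most $2n\rho^2/(\sigma^2N)\le\frac12$. By Pinsker's inequality, their total variation distance is at most $\frac12$. The average of the two squared errors at $x$ is therefore at least $f_\theta(x)^2/2=\rho^2\psi(\theta(z(x)))^2/2$.

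The mean of $\psi^2$ over the grid is at least $1/3$, since the trapezoid rule overestimates the integral of the convex function $(1-4t)^2$ on $[0,\frac12]$. Integrate over $x\in\mathcal C$. ∎

### C.2 The construction and the reduction

Put
$$k=dr,\qquad N=M^k,\qquad\delta=\frac{\min\{\gamma,\gamma_0,1\}}{10k},\qquad\kappa=\lceil n^\delta\rceil .$$
Let $q$ be the modulus of Assumption 1 with $c=\lceil2/\delta\rceil$, and put $p=\kappa\log_2q$. For large $n$,
$$q\ge n^2,\qquad p\le n^{2\delta},\qquad p^k\le M.\tag{6}$$

**Step 1 (cells and windows).** For $t\in[0,1]$, let $\mathrm{dig}(t)=\min\{\lfloor Mt\rfloor,M-1\}$ and $\mathrm{pos}(t)=Mt-\mathrm{dig}(t)$. Let $Z(t)$ equal $\mathrm{pos}(t)$ when $\mathrm{dig}(t)$ is even and $1-\mathrm{pos}(t)$ otherwise. This is a continuous zigzag map of $[0,1]$ onto itself.

Define $t_{j,1}=x_j$ and $t_{j,\ell+1}=Z(t_{j,\ell})$. Number the $k$ pairs $(j,\ell)$ with $j\le d$ and $\ell\le r$ by $\alpha=1,\dots,k$. The cell of $x$ is $z(x)=(\mathrm{dig}(t_\alpha))_\alpha$. For uniform $x$, these digits and the variables $t_{j,r+1}$ are independent and uniform. So there are $N$ cells of equal volume.

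Let $w_\alpha(x)$ be the function of $\mathrm{pos}(t_\alpha)$ that is $0$ outside $(\frac18,\frac78)$, equals $\frac12$ on $[\frac14,\frac34]$, and is linear in between. The core is
$$\mathcal C=\big\{x:\ t_{j,\ell}\in[\tfrac14,\tfrac34]\ \text{ for all }j\text{ and }2\le\ell\le r+1\big\}.$$
Since $4$ divides $M$, each condition with $\ell\le r$ depends, up to a null set, only on one digit. Hence $\mathrm{vol}(\mathcal C)=2^{-k}$.

**Step 2 (a pseudorandom table).** Draw independent uniform matrices $A_{\alpha,i}\in\{0,1\}^{p\times p}$ for $\alpha\le k$ and $0\le i<M$. Draw a uniform vector $v\in\{0,\dots,q-1\}^p$. Define
$$\theta(z)=q^{-1}\big(A_{k,z_k}\cdots A_{1,z_1}v\big)_1\bmod1 .\tag{7}$$

We also define a noisy version. Label the complete $M$-ary tree of depth $k$ by vectors in $\mathbb Z_q^p$, with $v$ at the root and
$$v_{z_1\dots z_\alpha}=A_{\alpha,z_\alpha}v_{z_1\dots z_{\alpha-1}}+e_{z_1\dots z_\alpha}.$$
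The vectors $e$ have independent entries distributed as in Assumption 1. Put $\tilde\theta(z)=q^{-1}(v_z)_1$.

With probability $1-o(1)$, all noise entries are at most $\kappa$ in absolute value. The accumulated error at a leaf is then at most $k\kappa p^{k-1}\le kp^k$. By (6) and $M\le n$,
$$\max_z\ \mathrm{dist}\big(\tilde\theta(z)-\theta(z),\mathbb Z\big)\le k/n.\tag{8}$$

We claim that circuits of size polynomial in $n$ distinguish $\tilde\theta$ from a uniform table only with advantage $o(1)$.

First, write an LWE vector $\mathbf a$ in binary as $\bar{\mathbf a}\in\{0,1\}^p$. This vector is uniform, because $q$ is a power of two. Moreover $\langle\mathbf a,\zeta\rangle=\langle\bar{\mathbf a},\zeta'\rangle$, where $\zeta'$ lists the entries of $\zeta$ multiplied by powers of two. Add $\langle\bar{\mathbf a},v'\rangle$ to every response, with one uniform $v'\in\mathbb Z_q^p$. This makes the secret uniform and leaves uniform responses uniform. Applied to $Mp$ samples, it shows that
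$$(A_i,\ A_iv+e_i)_{i<M}\quad\text{is indistinguishable from}\quad(A_i,\ u_i)_{i<M},\tag{9}$$
where the $A_i$ are uniform binary matrices and $v$ and the $u_i$ are uniform in $\mathbb Z_q^p$.

Next, order the fewer than $N$ internal nodes of the tree by depth. In the $h$th hybrid, the children of the first $h$ nodes get independent uniform labels, and the other labels follow the rule above. The initial hybrid gives $\tilde\theta$ and the final one gives a uniform table.

Hybrids $h-1$ and $h$ differ only in how the children of the $h$th node are labeled. In both, that node's own label is uniform and is used for nothing else. Given a challenge from (9), use its matrices for the level of these children and its vectors as their labels, and generate everything else directly. The result is one of the two hybrids. Since $N$ and $n$ are polynomial in $\kappa$, the total advantage is $N\kappa^{-\omega(1)}=o(1)$. This proves the claim.

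**Step 3 (the network).** We represent $f_\theta/\rho$ exactly, for $\theta$ as in (7). Every continuous piecewise linear $\phi:[0,1]\to[0,1]$ with knots in $(8M)^{-1}\mathbb Z$ can be written as
$$\phi(t)=\phi(0)+\sum_{i=0}^{8M-1}\phi_i\,\eta\Big(t-\frac i{8M}\Big),\qquad|\phi_i|\le16M.\tag{10}$$
This applies to the identity, to $Z$, and to the windows. It also applies to functions $\bar A_\alpha^{ii'}(t)$ that equal the $(i,i')$ entry of $A_{\alpha,\mathrm{dig}(t)}$ when $\mathrm{pos}(t)\in[\frac18,\frac78]$. We extend these linearly across the gaps and by constants at the two ends.

*Internal layers $1,\dots,r$.* Layer $\ell$ consists of the neurons $\eta(t_{j,\ell'}-i/(8M))$ for $j\le d$, $\ell'\le\ell$ and $0\le i<8M$. By (10), the pre-activations of each of these layers are affine in the preceding layer.

*Internal layer $r+1$.* It contains the $k$ windows $w_\alpha=\eta(w_\alpha)$. For each path $\mathbf i=(i_0,\dots,i_{k-1})\in\{1,\dots,p\}^k$, with $i_k=1$, it also contains the neuron
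$$\Pi_{\mathbf i}=\eta\Big(\sum_{\alpha=1}^k\bar A_\alpha^{i_\alpha i_{\alpha-1}}(t_\alpha)-k+1\Big)\in[0,1].$$
Put $\Theta(x)=\sum_{\mathbf i}(v_{i_0}/q)\,\Pi_{\mathbf i}\in[0,p^k]$. When all windows are positive, each $\bar A$ is an exact binary entry, and $\Pi_{\mathbf i}$ is the product of these entries. In that case $\Theta(x)=\theta(z(x))$ modulo $1$.

*Internal layer $r+2$ and the output.* These compute $g(x)=\Psi(\Theta(x),w(x))$ by (W4).

If some window vanishes, both $g$ and $f_\theta$ vanish by (W2). Otherwise the phases agree. So $f_\theta=\rho g$ on the whole cube. The depth is $r+3=L$, and by (6) all widths are at most $C_0M$.

**Step 4 (norms and eigenvalues).** Lemma 3 applies with
$$\Gamma_1=d,\qquad\Gamma_2=\dots=\Gamma_{r+1}=CM^2,\qquad\Gamma_{r+2}=\Gamma_{r+3}=Cp^k.$$
It represents $c_Lg$, where $c_L\asymp\lambda M^{-2r}p^{-2k}$. We show that in every layer of this representation,
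$$\mu_j^{(\ell)}\le C\lambda^2j^{-4}\quad\text{for }j\le C_0M,\qquad\mu_j^{(\ell)}=0\quad\text{for }j>C_0M.\tag{11}$$
The second statement holds because the rank of a kernel is at most the width of its layer.

After rescaling, every neuron beyond the first internal layer is bounded by $\lambda M^{-2}$. The corresponding kernels have trace at most $\lambda^2M^{-4}$, which gives (11).

For the first internal layer, divide $[0,1]$ into $J$ equal intervals. Let $V_J$ be spanned by the functions of a single coordinate that are affine on each interval, so that $\dim V_J\le2dJ$. A neuron $\eta(x_j-t)$ agrees with an element of $V_J$ except on one interval, where the difference is at most $1/J$. Its squared $L_2$ distance from $V_J$ is thus at most $J^{-3}$. Hence $\sum_{j>2dJ}\mu_j^{(2)}\le\lambda^2J^{-3}$, and so $\mu^{(2)}_{4dJ}\le\lambda^2J^{-4}$. Together with the trace bound $\lambda^2$, this gives (11).

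If $\lambda\le cM^{-(b-2r)}$ with $c$ small, then (11) implies $\mu_j^{(\ell)}\le aj^{-1/s}$. Therefore
$$f_\theta\in\mathcal G:=\mathcal F_L(s)\cap\mathcal F_L[C_0M]\qquad\text{whenever }\rho\le cM^{-b}p^{-2k}.$$
Let $\rho$ be the largest power of two not exceeding
$$\min\Big\{cM^{-b}p^{-2k},\ \frac\sigma2\sqrt{N/n}\Big\}.$$

**Step 5 (the distinguisher).** Let $\hat f$ be efficient. Given any table $\vartheta$ with entries in $q^{-1}\mathbb Z/\mathbb Z$, do the following.

1. Draw $n$ observations from $f_\vartheta$, defined by (5), and an independent uniform test point $x$.
2. Compute $\hat f(x)$ and clip it to $[-\rho,\rho]$.
3. Accept with probability $(\hat f(x)-f_\vartheta(x))^2/(4\rho^2)$.

The function $f_\vartheta$ is efficiently computable and has a polynomial Lipschitz constant, and the noise has a smooth density. So a polynomial-size circuit carries out this test with $o(1)$ error in the acceptance probability.

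For a uniform table, Lemma 4 shows that the test accepts with probability at least $2^{-k}/24-o(1)$.

For the table $\theta$ of (7), we have $f_\theta\in\mathcal G$, and clipping does not increase the error. So the test accepts with probability at most $\mathcal R_n(\hat f,\mathcal G)/(4\rho^2)+o(1)$.

Finally, (8) and (W1) give $\|f_{\tilde\theta}-f_\theta\|_\infty\le4k\rho/n$ with probability $1-o(1)$. The two laws of the sample are then within total variation $O(n^{-1/2})$, and the acceptance rule changes by $O(1/n)$. So the acceptance probabilities for $\theta$ and $\tilde\theta$ differ by $o(1)$.

By Step 2, the test cannot distinguish $\tilde\theta$ from a uniform table. Hence
$$\mathcal R_n(\hat f,\mathcal G)\ge\Big(\frac{2^{-k}}6-o(1)\Big)\rho^2\ge c\,p^{-4k}\min\Big\{M^{-2b},\frac{M^{dr}}n\Big\}.$$
Since $p^{4k}\le n^{8k\delta}\le n^{0.8\gamma}$, the theorem follows. ∎

## Appendix D. Proof of Theorem 4

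Put $K=\lceil n^{1/(d+4)}\rceil$, $p=2dD$ and $V=dp^{d-1}$. For $t=1,\dots,p$, let $v_t=(1,t,\dots,t^{d-1})$, so that $\|v_t\|_1\le V$.

**Step 1 (a table with limited independence).** Index the $N=K^d$ cubes of the uniform grid by $z\in\{0,\dots,K-1\}^d$. Draw functions $\phi_t:\{0,\dots,VK\}\to\{0,\frac12\}$ with independent uniform values, and set
$$\theta(z)=\sum_{t=1}^p\phi_t(\langle v_t,z\rangle)\bmod1 .$$
For $z\ne z'$, the quantity $\langle v_t,z-z'\rangle$ is a nonzero polynomial in $t$ of degree less than $d$. It vanishes for at most $d-1$ values of $t$.

Consider any $2D$ or fewer distinct cells. Since $(d-1)(2D-1)<p$, each of them reads some entry of some $\phi_t$ that none of the others reads. Hence the signs $(-1)^{2\theta(z)}$ are uniform and $2D$-wise independent.

**Step 2 (the network).** Write $Kx=z(x)+\frac12\mathbf 1+\bar x$ with $\bar x\in[-\frac12,\frac12]^d$. For $j\le d$, let $w_j(x)$ equal $\frac12$ when $|\bar x_j|\le1/(8V)$, vanish when $|\bar x_j|\ge1/(4V)$, and be linear in between. The core has volume $(4V)^{-d}$.

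Extend $\phi_t$ to $\mathbb R$ so that it is constant within distance $\frac14$ of each of its integer arguments, linear across the gaps, and constant at both ends. Put
$$\Theta(x)=\sum_{t=1}^p\phi_t\big(\langle v_t,Kx-\tfrac12\mathbf 1\rangle\big)\in[0,p/2].$$
If all windows are positive, then $|\langle v_t,\bar x\rangle|\le\frac14$, so $\Theta(x)=\theta(z(x))$ modulo $1$. By (W2) with $k=d$, we have $f_\theta=\rho\,\Psi(\Theta,w)$ on the whole cube.

The functions $\Theta$ and $w_j$ are affine combinations, with coefficients $O(VK)$, of $O(pVK)$ neurons. These have the form $\eta(\langle v_t,x\rangle/V-t')$ or $\eta(x_j-t')$ with $|t'|\le2$. By (W4), a second internal layer of width $O(p)$ computes $\Psi$. Lemma 3 applies with
$$\Gamma_1=C,\qquad\Gamma_2=CpV^2K^2,\qquad\Gamma_3=Cp .$$
So $f_\theta\in\mathcal F_3$ for $\rho=c(KpV)^{-2}$. For small $c$ we also have $4n\rho^2\le\sigma^2N$.

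**Step 3 (the risk).** By (W1), $f_\theta(x)=\rho\,(-1)^{2\theta(z(x))}\Psi(0,w(x))$. Fix the design and the test point, and average the squared error of a degree-$D$ estimator over the noise. The result is a polynomial of degree at most $2D$ in the signs. By Step 1, its expectation is the same as for fully independent signs.

Integrate over the design and the test point, and apply Lemma 4 with $q=2$. This gives
$$\mathcal R_n(\hat f,\mathcal F_3)\ge\frac{\rho^2(4V)^{-d}}6\ge c\,K^{-4}p^{-4}V^{-(d+4)}\ge c\,D^{-d(d+3)}\,n^{-\frac4{d+4}}.\qquad∎$$
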